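# Bijective counting of maps of arbitrary genus and the KP hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maps on orientable surfaces, counted by their number of vertices and the degrees of their faces. Their generating function solves the KP hierarchy, and this fact lies behind the quadratic recurrences known in higher genus. The existing proofs are algebraic. Bijections in the literature reach only some consequences of the hierarchy, for planar maps or maps with at most two faces. We construct a bijection, valid for all genera and all face degrees, which proves the linear equation associated with the hierarchy. The whole hierarchy follows by a short calculation. The construction rests on a reversible exploration which absorbs one map while emitting another. It also yields an exact identity for cut vertices in random maps with prescribed face degrees.

## 1. Introduction

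We study maps on closed orientable surfaces, with no restriction on the genus or on the face degrees. Many families of planar maps are counted by product formulas, and these are well understood bijectively. For instance, Bernardi [2] explained Mullin's formula $\frac{2^n}{(n+1)(2n+1)}\binom{3n}{n}$ for loopless triangulations by encoding their duals, endowed with a depth-first search tree, by Kreweras walks.

In higher genus, quadratic recurrences take the place of product formulas. Goulden and Jackson [10] proved that the number $T(n,g)$ of rooted triangulations of genus $g$ with $3n$ edges (loops allowed, $T(0,0)=1$) satisfies, for $n\ge2$,

$$(n+1)T(n,g)=4n(3n-2)(3n-4)T(n-2,g-1)+4(3n-1)T(n-1,g)+4\!\!\sum_{\substack{i+j=n-2\\ g_1+g_2=g}}\!\!(3i+2)(3j+2)T(i,g_1)T(j,g_2).$$

Carrell and Chapuy [7] found a similar recurrence for general maps. Both can be traced back to the series

$$F=\sum_M \frac{N^{\#\text{vertices}}}{|\mathrm{Aut}\,M|}\prod_{\text{faces } f}p_{\deg f},$$

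where the sum is over maps of all genera with at least one edge. Let a subscript $i$ denote the derivative $i\,\partial/\partial p_i$. Then $F$ solves an infinite system of equations, the *KP hierarchy* (see [10]), which begins with

$$4F_{13}=3F_{22}+6F_{11}^2+F_{1111}.\tag{1}$$

This is proved with characters of the symmetric group or with matrix integrals, and a combinatorial explanation has been asked for repeatedly [4, 5, 12]. One-face maps were treated by Chapuy [8] and by Chapuy, Féray and Fusy [9]. Louf [12] proved the planar cases of the two recurrences, and sketched a proof for precubic maps with two faces. Borot, Giacchetto and Merkens [6] recently gave a bijective meaning to a different structure, the topological recursion.

Our aim is to treat all genera and all face degrees at once. Let $F^z$ be obtained from $F$ by substituting $p_i+z^i$ for each $p_i$, and let $G^z=F^z-F$. We give a bijective proof of

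$$\frac2z\,G^z_1=G^z_2+(G^z_1)^2+F^z_{11}+F_{11}.\tag{2}$$

This is the logarithmic form of the linear equation associated with the KP hierarchy. Each of its terms counts maps, and our proof involves no signs or cancellation. The coefficient of $z^2$ in (2) gives (1), and we deduce from (2) the entire hierarchy.

Equation (2) is known; the contribution here is the bijection. The construction also gives an identity that we have not seen elsewhere. Take a uniformly random rooted map with prescribed face degrees and $m$ vertices. If deleting the root vertex leaves $c$ components, then the mean of $2^c$ is exactly $m$.

Our moves are akin to the sliding operations of Bettinelli [3] and Louf [12]. The use of two vertex colours was suggested by Adler's form of the Darboux transformation [1].

## 2. How the proofs work

Here is the logical structure of the paper.

- In Section 3 we interpret the terms of (2) as counting *painted maps*. We also define *configurations*, the intermediate objects of our bijections.
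- In Section 4 we define the *sweep*. A special vertex absorbs black vertices one at a time and emits white ones. The process is reversible and preserves the face degrees.
- In Section 5 we state the main theorem and reduce it to four bijections.
- In Section 6 we construct these four bijections by running the sweep from suitable starting points, at the latest until it meets a painted face.
- In Section 7 we derive the KP hierarchy from (2). This step is algebraic.
- In Section 8 we prove the identity on cut vertices, recover the Carrell–Chapuy recurrence, and list some open problems.

## 3. Preliminaries

### 3.1. Maps and painted maps

**Maps.** A *map* consists of a finite non-empty set of *half-edges*, a permutation $\rho$ and an involution $h\mapsto\bar h$, which together act transitively. Maps are considered up to relabelling. The *vertices* are the cycles of $\rho$. We write them as cyclic words, with $\alpha,\beta$ standing for possibly empty words. The *edges* are the pairs $\{h,\bar h\}$ with $h\neq\bar h$, and the *legs* are the half-edges with $h=\bar h$. Maps have no legs unless we say so.

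We write $h^-=\rho^{-1}(h)$, and **we identify $h$ with the corner between $h^-$ and $h$**. The *faces* are the cycles of
$$\varphi(h)=\rho(\bar h).$$
The *degree* of a face is its number of corners. A map is *rooted* if one corner is marked.

**Painted maps.** In a *painted map*, some faces (possibly none) are painted, and so are their corners. The *weight* is the product of $N$ per vertex, $p_d$ per unpainted face of degree $d$, and $z^d$ per painted face of degree $d$. Thus $F^z$ counts painted maps. We use four sets.

- $\mathcal S$ consists of the painted maps with one leg and at least one painted face.
- $\mathcal G$ consists of the rooted painted maps with at least one painted face.
- $\mathcal R^+$ consists of the painted maps with two numbered legs, together with an extra element $\circ$ of weight $N$.
- $\mathcal R\subset\mathcal R^+$ consists of $\circ$ and the maps with no painted face.

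**Lemma 3.1.** *The generating functions of $\mathcal S,\mathcal G,\mathcal R^+,\mathcal R$ are $G^z_1,\ G^z_2,\ F^z_{11},\ F_{11}$. Moreover,*
$$F_2=N^2+\sum_i p_iF_i.\tag{3}$$

**Proof.** The derivative with subscript $i$ marks a corner in an unpainted face of degree $i$ and gives this face weight 1. A marked face of degree 1 is bounded by a loop, which we replace by a leg. This fails only when both sides of the loop are marked, which accounts for $\circ$. A marked face of degree 2 can be collapsed to an edge with a marked side, giving a rooted map. This fails only for the tree with one edge, of weight $N^2$. These operations are reversible and preserve the vertices and the other face degrees. ∎

### 3.2. Configurations

A *configuration* is a painted map, possibly with legs, whose vertices are *black*, *white* or *special*. Some corners at special vertices are declared to be *ghosts*, and all other corners are *real*. We require:

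- **(C1)** No edge joins a black vertex to a white vertex.
- **(C2)** Every real painted corner is at a black vertex.
- **(C3)** Every face has a real corner.

The *size* of a face is its number of real corners. The *weight* of a configuration is the product of $N$ per non-special vertex, $p_d$ per unpainted face of size $d$, and $z^d$ per painted face of size $d$. We regard a painted map as a configuration with only black vertices.

A half-edge $h$ at a special vertex is *black-ended* (resp. *white-ended*) if $\bar h$ is at a black (resp. white) vertex. We write $\mathcal A\simeq\mathcal B$ when we have an explicit weight-preserving bijection, and $2\mathcal A$ for two disjoint copies of $\mathcal A$.

## 4. Sweeping a map

### 4.1. The elementary step

**Definition 4.1.** A *state* is a configuration with a distinguished black-ended ghost $h$, called the *pointer*, such that every other ghost $u$ satisfies:

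- **(S)** $u$ is painted, $u^-$ is black-ended, and either $u$ is black-ended or $\varphi(u)=h$.

We always denote by $s$ the vertex of $h$, and by $w$ the black vertex of $\bar h$. If $h$ is unpainted, then (S) shows that all ghosts are black-ended. If $h$ is painted, then so is the corner $\overline{h^-}$, which precedes $h$ in its face. By (C2), we get:

- **(P)** If the pointer $h$ is painted, then either $h^-$ is black-ended or $\overline{h^-}$ is a ghost other than $h$.

**Definition 4.2.** The *step* $\Phi$ acts as follows on a state whose pointer is unpainted.

- **Slide.** If $w$ has degree at least 2, move $e=\rho(\bar h)$ to $s$, just before $h$:
$$s=(\dots,h,\dots),\ w=(\bar h,e,\alpha)\quad\longmapsto\quad s=(\dots,e,h,\dots),\ w=(\bar h,\alpha).$$
- **Release.** If $w$ has degree 1, let $h'$ be the first black-ended half-edge after $h$ around $s$. If $h'$ is real, perform
$$s=(\dots,h,\alpha,h',\dots),\ w=(\bar h)\quad\longmapsto\quad s=(\dots,h,h',\dots),\ w=(\bar h,\alpha).$$
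Then colour $w$ white, make $h$ real, and make $h'$ a ghost and the new pointer.

In all other cases $\Phi$ is undefined, and the state is called *final*. A state is *initial* if $h^-$ is a ghost. This includes the case where $s$ has degree 1.

**Lemma 4.3.** *The step $\Phi$ is a weight-preserving bijection from non-final states to non-initial states. A non-initial state comes from a release if $h^-$ is white-ended, and from a slide otherwise. In both cases, $h^-$ lies in the face that held the pointer before the step.*

**Proof.** The moves keep the map connected, since the edge $\{h,\bar h\}$ remains in place.

• *A slide produces a state of the same weight.* Before the slide, $\varphi(h)=e$. After it, the former predecessor of $h$ in its face is followed by $e$, and $\bar e$ is followed by $h$ and then by its own former successor. So the only effect on $\varphi$ is to move the ghost $h$ to just after $\bar e$. Every face keeps its real corners, and we let it keep its paint. The corner $e$ is unpainted, so (C1)–(C3) hold.

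Only $\bar e$ can cease to be black-ended. It is not $u^-$ for a ghost $u\ne h$, since $\varphi(e)=u$ would make $e$ painted. If it is such a ghost $u$, then $\varphi(u)=h$ after the slide. Hence (S) holds. In the new state, $h^-=e$ is real, and it is not white-ended by (C1).

• *Each state in which $h^-$ is real and not white-ended comes from a unique slide.* We must move $h^-$ to $w$, just after $\bar h$. This respects (C1). It moves the pointer to the face of $h^-$, which is unpainted by (C2). A ghost $u$ with $\varphi(u)=h$ has $\bar u=h^-$, so it becomes black-ended. The result is a non-final state.

• *A release produces a state of the same weight.* No half-edge of $\alpha$ is black-ended. Hence their corners are real, and unpainted by (C2). The same holds for the corner $h'$. Conditions (C1) and (C2) follow.

The effect on $\varphi$ is to move the corner $\bar h$ from just after $h$ to just before $h'$. The face of $h$ loses the real corner $\bar h$, but $h$ becomes real. The face of $h'$ gains $\bar h$, but $h'$ becomes a ghost. So all sizes are preserved.

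Only $h$ ceases to be black-ended. It is not $u^-$ for another ghost $u$, as we would then have $h'=u$. Hence (S) holds. The new pointer is preceded by $h$, which is real and white-ended.

• *Each state in which $h^-$ is real and white-ended comes from a unique release.* Write $k=h^-$, and let $(\bar k,\alpha)$ be the white vertex. We must move $\alpha$ to $s$ between $k$ and $h$, colour the vertex $(\bar k)$ black, make $h$ real, and make $k$ a ghost and the pointer. The corners $k$, $\bar k$ and $h=\varphi(\bar k)$ are unpainted by (C2). No half-edge of $\alpha$ is black-ended, by (C1). So the result is a state, and its release is the given one. ∎

Each step decreases by one the number of half-edges at black vertices, and no half-edge ever returns to a black vertex. Hence every state lies on a unique *trajectory*, which leads from an initial state to a final state.

Two simple operations describe the ends of trajectories. Both are reversible and preserve the weight.

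- To *plant* a leg at a black vertex, complete it into an edge leading to a new special vertex $(h)$. The new corner $h$ is a ghost and is the pointer.
- A state is *exhausted* if $h$ is unpainted, $w$ has degree 1, and $h$ is the only black-ended half-edge of $s$. To *harvest* it, delete $w$ and $\bar h$, so that $h$ becomes a leg. Then make $h$ real and colour $s$ white.

Suppose that $h$ is the only ghost at $s$. Then the state is initial exactly when $s$ has degree 1. It is final exactly when it is exhausted or $h$ is painted.

### 4.2. Following a face

A state is *simple* if it has no legs, one special vertex and one ghost. Its *mark* is the size of the face of $h$ if $h$ is unpainted, and the size of the face of $h^-$ otherwise.

**Lemma 4.4.** *There is an explicit weight-preserving bijection $\Psi$ from non-final simple states to non-initial simple states which preserves the mark. It changes the vertex colours in the same way as $\Phi$.*

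**Proof.** We define an involution $\chi$ on the non-initial simple states with unpainted pointer. Let $k=h^-$. The faces of $k$ and $h$ are both unpainted. If they coincide, $\chi$ does nothing. Otherwise they read
$$(\bar k,h,c_1,\dots,c_i)\qquad\text{and}\qquad(k,c_{i+1},\dots,c_r),$$
and have sizes $i+1$ and $r-i+1$. In this case $\chi$ replaces $i$ by $r-i$.

Put $c_{r+1}=k$. Around the vertices, this amounts to moving $\bar k$ from just before $c_{i+1}$ to just before $c_{r-i+1}$. The edge $\{k,\bar k\}$ borders two distinct faces, so it is not a bridge and the map stays connected. Condition (C1) holds because $k$ is at a special vertex, and painted faces are untouched. Thus $\chi$ is a weight-preserving involution which exchanges the sizes of the faces of $h^-$ and $h$.

Let $\Psi$ be $\Phi$, followed by $\chi$ if the new pointer is unpainted. The last assertion of Lemma 4.3 shows that $\Psi$ preserves the mark. ∎

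There are finitely many simple states of a given weight. Iterating the injection $\Psi$ therefore gives a bijection from initial simple states to final simple states.

## 5. A bijection for painted maps

We can now state the main result.

**Theorem 5.1.** *There is an explicit bijection*
$$\Theta:\ 2\mathcal S\longrightarrow \mathcal G\ \sqcup\ (\mathcal S\times\mathcal S)\ \sqcup\ \mathcal R^+\ \sqcup\ \mathcal R$$
*which divides the weight by $z$. In other words, it preserves the number of vertices and the degrees of the unpainted faces, and it lowers the total degree of the painted faces by one.*

As an example, take painted degree 3 and no unpainted face. The four sets on the right contribute $N^2+N$, $N^2$, $N$ and $0$. The left side contributes $2(N^2+N)$.

We record the enumerative consequences before turning to the proof.

**Corollary 5.2.** *Equations (2) and (1) hold.*

**Proof.** Equation (2) follows from Theorem 5.1 and Lemma 3.1. Taylor's formula gives
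$$G^z=zF_1+\tfrac{z^2}{2}(F_{11}+F_2)+\tfrac{z^3}{6}(F_{111}+3F_{12}+2F_3)+\cdots$$
The coefficient of $z^2$ in (2) is then
$$\tfrac13F_{1111}+F_{112}+\tfrac23F_{13}=\tfrac12(F_{112}+F_{22})+F_{11}^2+\tfrac12(F_{1111}+F_{112}),$$
which is (1). ∎

An *anchor* is a special vertex with exactly one ghost $u$, where $u$ is painted and both $u$ and $u^-$ are black-ended. An anchor may have degree 1. We introduce four sets of configurations without legs.

- $\mathcal L$: the only special vertex is an anchor.
- $\mathcal C$: the special vertices are two anchors, numbered 1 and 2.
- $\mathcal U$: there is one special vertex and no ghost, and a black-ended half-edge of the special vertex is marked.
- $\mathcal E$: there is one special vertex $(u,\alpha,v)$, with $u$ and $v$ black-ended. The ghosts are $u$, which is painted, and $v$, which is not.

We split $\mathcal G$ into $\mathcal G^{\rm p}$ and $\mathcal G^{\rm u}$, according to whether the root corner is painted or unpainted.

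**Proposition 5.3.** $\mathcal S\simeq\mathcal L$.

**Proposition 5.4.** $\mathcal R^+\sqcup\mathcal R\simeq 2\{\circ\}\sqcup2\,\mathcal U\sqcup\mathcal C$.

**Proposition 5.5.** $\mathcal G^{\rm u}\simeq\mathcal E$.

**Proposition 5.6.** *There is an explicit bijection, dividing the weight by $z$,*
$$2\mathcal L\longrightarrow\big(\mathcal G^{\rm p}\sqcup\mathcal E\big)\ \sqcup\ (\mathcal L\times\mathcal L)\ \sqcup\ \big(2\{\circ\}\sqcup2\,\mathcal U\sqcup\mathcal C\big).$$

These propositions define $\Theta$. We apply Proposition 5.3 and then Proposition 5.6. The three groups of terms are then converted by Propositions 5.5, 5.3 and 5.4 respectively. It remains to prove the four propositions.

## 6. Why the mapping Θ is a bijection

**Proof of Proposition 5.3.** Consider the simple states. In an initial one, $s$ has degree 1, so all other vertices are black by (C1) and connectedness. Initial simple states are therefore obtained by planting painted maps with one leg.

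Harvesting an exhausted simple state gives a map with only white vertices, again by (C1) and connectedness. By (C2) it has no painted face. Hence a trajectory of $\Phi$ that has a painted face ends with a painted pointer. By (P), the simple states with painted pointer are exactly the elements of $\mathcal L$. ∎

**Proof of Proposition 5.4.** Let $\mathcal R^+_*$ and $\mathcal R_*$ be $\mathcal R^+$ and $\mathcal R$ with $\circ$ removed. Define $\mathcal L^{\rm b}$ and $\mathcal L^{\rm w}$ like $\mathcal L$, but with one leg. This leg is at a black vertex for $\mathcal L^{\rm b}$, and at a white or special vertex for $\mathcal L^{\rm w}$.

• *We have $\mathcal R^+_*\simeq\mathcal U\sqcup\mathcal L^{\rm b}$ and $\mathcal U\simeq\mathcal R_*\sqcup\mathcal L^{\rm w}$.*

Consider the states with one special vertex, one ghost and one leg $x$. As above, the initial ones correspond to $\mathcal R^+_*$ by planting the first leg. The exhausted ones correspond to $\mathcal R_*$ by harvesting. The other final states form $\mathcal L^{\rm b}\sqcup\mathcal L^{\rm w}$.

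On a trajectory ending in $\mathcal L^{\rm b}$, the leg $x$ stays at a black vertex. On any other trajectory it leaves the black vertices exactly once, by a slide. By Lemma 4.3, the states that follow such a slide are exactly those with $h^-=x$. They correspond to $\mathcal U$: delete $x$, make $h$ real, and mark $h$. Cutting the trajectories at these states gives both bijections.

• *We have $\mathcal L^{\rm b}\simeq\mathcal C\sqcup\mathcal L^{\rm w}$.*

Consider the states without legs having two special vertices $s,s'$, each with a single ghost. Let $u$ be the ghost of $s'$. The initial states correspond to $\mathcal L^{\rm b}$ by planting. By (P) and (S), the final states are of three kinds.

1. The pointer is painted and $\bar u\neq h^-$. Then $s$ and $s'$ are anchors. Numbering $s$ first, we get exactly $\mathcal C$.
2. The state is exhausted. Harvesting gives exactly the elements of $\mathcal L^{\rm w}$ whose leg is at a white vertex.
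3. The pointer is painted and $\bar u=h^-$. Write $s=(h,\alpha,k)$ and $s'=(u,\beta,v)$, where $k=\bar u$. Delete $u$, so that $k$ becomes a leg, and merge the two vertices into $(h,\alpha,k,\beta,v)$. The only effect on $\varphi$ is to remove the ghost $u$. This is reversible, and it gives exactly the elements of $\mathcal L^{\rm w}$ whose leg is at the anchor.

• Combining these bijections,
$$\mathcal R^+_*\sqcup\mathcal R_*\ \simeq\ \mathcal U\sqcup\mathcal L^{\rm b}\sqcup\mathcal R_*\ \simeq\ \mathcal U\sqcup\mathcal C\sqcup\mathcal L^{\rm w}\sqcup\mathcal R_*\ \simeq\ \mathcal U\sqcup\mathcal C\sqcup\mathcal U.\qquad∎$$

**Proof of Proposition 5.5.** Take a map in $\mathcal G^{\rm u}$ whose root face has degree $d$. Insert a leg in the root corner and plant it. This multiplies the weight by $p_{d+1}/p_d$. We obtain exactly the initial simple states with unpainted pointer, mark $d+1$, and at least one painted face.

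Now iterate $\Psi$. We reach, bijectively, the elements of $\mathcal L$ with mark $d+1$ whose anchor has degree at least 2. Indeed, those with an anchor of degree 1 are the initial states with painted pointer.

Write the anchor as $(u,\alpha,v)$, so that the face of $v$ has size $d+1$. Make $v$ a ghost. This restores the original weight and yields an element of $\mathcal E$. Each element of $\mathcal E$ arises once. ∎

**Proof of Proposition 5.6.** Let $\mathcal K$ be the set of configurations without legs having one special vertex and exactly two ghosts $u_1,u_2$, such that both ghosts are painted and $u_1,u_1^-,u_2,u_2^-$ are black-ended.

• *We have $\mathcal K\simeq\mathcal C\sqcup(\mathcal L\times\mathcal L)$.*

Cut the special vertex at its two ghosts, into the anchors $(u_1,\dots,u_2^-)$ and $(u_2,\dots,u_1^-)$. This exchanges the predecessors of $u_1$ and $u_2$ under $\varphi$. So it splits one painted face or merges two, and the total painted size is unchanged. Each ghost is still followed in its face by a real corner. The result is either connected or has two components, each with one anchor. The operation is reversible.

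Let $\mathcal L^*\subset\mathcal L$ consist of the configurations in which the face of the ghost has size at least 2.

• *There is a bijection $\mathcal L\setminus\mathcal L^*\to\{\circ\}\sqcup\mathcal U$ dividing the weight by $z$.*

If the anchor has degree 1, the configuration is a single edge, of weight $Nz$. We send it to $\circ$. Otherwise the anchor is $(u,\alpha,v)$, and the face of $u$ is $(u,\bar v)$. Delete the edge $\{u,\bar u\}$ and mark $v$. The painted face disappears, and $\bar v$ replaces $\bar u$ in its unpainted face. The inverse doubles the marked edge and paints the new face.

Let $\mathcal K_0\subset\mathcal K$ be defined by $u_1^-=u_2$ and $u_2^-\neq u_1$. Let $\mathcal E_0\subset\mathcal E$ be defined by the condition that $v^-$ is black-ended and differs from $u$. The next two points complete the proof, one for each copy of $\mathcal L$.

• *There is a bijection $\mathcal L^*\to\mathcal G^{\rm p}\sqcup\mathcal K_0\sqcup\mathcal E_0$ dividing the weight by $z$.*

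If the anchor has degree 1, delete it together with its edge, and root the map at the corner where this edge was attached. This gives exactly $\mathcal G^{\rm p}$.

Otherwise write the anchor as $(u,\alpha,v)$, and let $e=\rho^{-1}(\bar v)$. The face of $u$ reads $(\dots,\bar e,\bar v,u,\dots)$. It has size at least 2, so $\bar e\neq u$. Hence $\bar e$ is at a black vertex, and in particular $e\neq\bar u,\bar v$.

Move $e$ to the anchor, which becomes $(u,\alpha,v,e)$, and make $e$ a ghost. The effect on $\varphi$ is to move $\bar v$ to just before $e$. So the total painted size drops by one, and the unpainted sizes are unchanged. The half-edges $u,v,e$ are black-ended. The result is in $\mathcal K_0$ if $e$ is painted (with $u_1=u$, $u_2=e$), and in $\mathcal E_0$ otherwise. The inverse moves $e$ back to just before $\bar v$ and makes it real. It is defined on all of $\mathcal K_0\sqcup\mathcal E_0$.

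• *There is a bijection $\mathcal L^*\to(\mathcal K\setminus\mathcal K_0)\sqcup(\mathcal E\setminus\mathcal E_0)$ dividing the weight by $z$.*

This time call $h$ the ghost of the anchor, and let $u=\varphi(h)=\rho(\bar h)$. The corner $\varphi(u)$ is real and painted, so $\bar u$ is at a black vertex. In particular $u\neq\bar h,\overline{h^-}$.

Move $u$ to the anchor, just before $h$, and make it a ghost. As in a slide, the effect on $\varphi$ is only to move the ghost $h$. So the total painted size drops by one. Taking $h$ as the pointer, we obtain an initial state without legs, with one special vertex and two ghosts. Every such state arises once: the inverse moves $u$ to just after $\bar h$ and makes it real.

Let $v=u^-$. Apply $\Phi$ repeatedly, and stop as soon as the pointer $h$ is painted or $h=v$. Until then $\Phi$ is defined, because $v$ is real, black-ended, and comes after $h$ and before $u$.

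The half-edges $u$ and $v$ stay in place. The pointer moves only by releases, from $u$ towards $v$, and it is unpainted just after a release. By Lemma 4.3, we therefore stop at exactly the following states, each reached once:

- the initial states in which $h$ is painted or $h=v$;
- the non-initial states in which $h$ is painted and $h\neq v$;
- the states in which $h=v$ and $h^-$ is white-ended.

We regroup these states into three classes.

1. The pointer is painted and $u$ is black-ended. By (P), setting $u_1=u$ and $u_2=h$ gives exactly $\mathcal K\setminus\mathcal K_0$.
2. The pointer is unpainted, so $h=v$. This gives exactly the elements of $\mathcal E$ in which $v^-$ is either $u$ or white-ended.
3. The pointer is painted and $u$ is not black-ended. By (S) we have $\bar u=h^-$, and the special vertex is $(u,\alpha,\bar u,h,\beta,v)$. Replace it by $(h,\beta,u,\alpha,\bar u,v)$, make $u$ real, and make $v$ a ghost. The effect on $\varphi$ is to move $u$ from the painted face to just before $v$, so all sizes are preserved. This is reversible, and it gives exactly the elements of $\mathcal E$ in which $v^-$ belongs to a loop.

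Classes 2 and 3 together form $\mathcal E\setminus\mathcal E_0$. ∎

This completes the proof of Theorem 5.1.

## 7. From the bijection to the KP hierarchy

Let $F^{y,z}$ be obtained from $F$ by substituting $p_i+y^i+z^i$ for each $p_i$, and write $S^z=G^z_1$. We use the following characterization [13, Appendix B]. The series $e^F$ is a tau function of the KP hierarchy, in the times $p_i/i$, if and only if the *differential Fay identity* holds:
$$\exp\big(F^{y,z}-F^y-F^z+F\big)=1+\frac{yz}{y-z}\,(S^y-S^z).\tag{4}$$
The principle that a single linear equation governs the whole hierarchy is known; see for example [11]. We give the short argument needed here.

**Theorem 7.1.** *Identity (4) follows from (2) and (3). Hence $e^F$ is a KP tau function.*

**Proof.** Write (4) as $e^K=Q$, and let $C=K-\log Q$. This power series is symmetric in $y,z$ and divisible by $yz$.

• *Both $K$ and $\log Q$ solve the equation*
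$$\tfrac2zX_1=X_2+X_{11}+X_1^2+2S^zX_1+2S^y_1.\tag{5}$$
For $K$, substitute $p_i+y^i$ for $p_i$ in (2), and subtract (2).

For $\log Q$, put $\omega^z=S^z-1/z$. Differentiating (2) gives
$$\omega^z_2+\omega^z_{11}+2\omega^z\omega^z_1+2F_{111}=0.$$
Subtract this from the same equation for $y$. Since $Q=\frac{yz}{y-z}(\omega^y-\omega^z)$, we get $Q_2+Q_{11}+2\omega^zQ_1+2S^y_1Q=0$. Dividing by $Q$ gives (5).

• *We have $C_2=EC$, where $E=y\partial_y+z\partial_z+\sum_i ip_i\,\partial/\partial p_i$.*

By (3), the equation $X_2=EX+N^2$ holds for $X=F,F^y,F^z,F^{y,z}$. Hence $K_2=EK$ and $S^z_2=(E+1)S^z$. As $yz/(y-z)$ is homogeneous of degree 1, we get $Q_2=EQ$, and the claim follows.

• *We have $C=0$.*

Subtracting the two instances of (5) gives
$$\tfrac2zC_1=C_2+C_{11}+C_1\,(K_1+Q_1/Q+2S^z).$$
The last factor vanishes at $y=z=0$. Let $C^{(r)}$ be the homogeneous part of $C$ of degree $r$ in $(y,z)$. Suppose that $r\geq2$ is minimal with $C^{(r)}\neq0$.

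The terms of degree $r-1$ give $C^{(r)}_1=0$. Those of degree $r$ then give $2C_1^{(r+1)}=zC_2^{(r)}$. By symmetry we also have $2C_1^{(r+1)}=yC_2^{(r)}$, so $C^{(r)}_2=0$. Thus $EC^{(r)}=0$. But $E$ multiplies each monomial of $C^{(r)}$ by a positive integer, which is a contradiction. ∎

## 8. Applications, extensions and open problems

### 8.1. Cut vertices

Fix the number $m$ of vertices, the degree $d\geq1$ of the root face, and the degrees of the other faces. These data determine the genus. Let $\mathcal M$ be the set of rooted maps with these data, assumed non-empty. For $M\in\mathcal M$, let $c(M)$ be the number of components left after deleting the root vertex.

**Theorem 8.1.** *For each $j\in\{0,\dots,m-1\}$, there is a bijection between $\mathcal M$ and the pairs $(M,W)$, where $M\in\mathcal M$ and $W$ is a union of these components containing $j$ vertices in total. Consequently, the average of $2^{c(M)}$ over $\mathcal M$ equals $m$.*

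**Proof.** Consider the simple states with no painted face and with mark $d+1$, having $m$ non-special vertices and the prescribed sizes for the other faces. The initial ones correspond to $\mathcal M$, by inserting a leg in the root corner and planting it.

Call a state *ripe* if $w$ has degree 1. Delete $w$ and its edge from a ripe state, root the map at the corner of $s$ where this edge was attached, and let $W$ be the set of white vertices. By (C1), this is a bijection from ripe states to the pairs $(M,W)$, with $W$ of any size.

Under $\Psi$, the number of white vertices increases by one on leaving a ripe state, and is constant otherwise. So no ripe state lies on a cycle of $\Psi$. Each of them therefore lies on a path from an initial state to an exhausted state. Such a path starts with no white vertex and ends at a ripe state with $m-1$ white vertices. Hence it contains exactly one ripe state with $j$ white vertices. Summing over $j$ gives the average of $2^{c(M)}$. ∎

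For example, among rooted maps with three vertices and any prescribed face degrees, exactly half have their two non-root vertices adjacent.

### 8.2. Recurrences

Goulden and Jackson [10] derive their recurrence from (1). The Carrell–Chapuy recurrence can also be read off from (1), as follows.

Let $Q_n$ count rooted maps with $n$ edges, with weight $N$ per vertex and $y$ per face. Set $Q_0=Ny$ and $Q_{-1}=0$. Evaluate the derivatives of $F$ at $p_i=yx^i$, and extract the coefficient of $x^{2n}$ for $n\ge1$. Inserting legs in corners and using (3), we get
$$F_{11}\to(2n-1)Q_{n-1},\qquad F_{1111}\to(2n-1)(2n-2)(2n-3)Q_{n-2},\qquad F_{22}\to(2n+2)Q_n.$$
The constant term of $F_{11}$ is $N$. Deleting the marked edge of a triangle gives Tutte's equation $F_3=2NF_1+\sum_ip_iF_{i+1}$, whence
$$F_{13}\to(2n+2)Q_n+(2N-y)(2n-1)Q_{n-1}.$$
Equation (1) then becomes the recurrence of [7]:
$$(n+1)Q_n=2(N+y)(2n-1)Q_{n-1}+(2n-3)(n-1)(2n-1)Q_{n-2}+3\!\!\sum_{i+j=n-2}\!\!(2i+1)(2j+1)Q_iQ_j.$$

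### 8.3. Open problems

Our bijection proves (2) directly, but (1) is obtained from it by removing terms common to both sides. We do not have a direct bijection for (1) with arbitrary face degrees.

A trajectory of $\Phi$ has at most as many steps as there are half-edges. We have no comparable worst-case bound for $\Psi$.

Finally, the KP hierarchy also governs constellations and Hurwitz numbers [10]. Our sweep changes the vertex degrees, and we do not know how to adapt it to these families.

## References

1. V. E. Adler, Recuttings of polygons, *Funct. Anal. Appl.* 27 (1993).
2. O. Bernardi, Bijective counting of Kreweras walks and loopless triangulations, *J. Combin. Theory Ser. A* 114 (2007); arXiv:math/0605320.
3. J. Bettinelli, Slit-slide-sew bijections for bipartite and quasibipartite plane maps, arXiv:1811.07845.
4. V. Bonzom, Some structural and enumerative aspects of discrete surfaces and PL-manifolds, arXiv:2212.12200.
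5. V. Bonzom, G. Chapuy and M. Dołęga, Enumeration of non-oriented maps via integrability, arXiv:2110.12834.
6. G. Borot, A. Giacchetto and L. Merkens, A bijective topological recursion for maps, arXiv:2608.00117.
7. S. R. Carrell and G. Chapuy, Simple recurrence formulas to count maps on orientable surfaces, *J. Combin. Theory Ser. A* 133 (2015).
8. G. Chapuy, A new combinatorial identity for unicellular maps, via a direct bijective approach, arXiv:1006.5053.
9. G. Chapuy, V. Féray and É. Fusy, A simple model of trees for unicellular maps, *J. Combin. Theory Ser. A* 120 (2013).
10. I. P. Goulden and D. M. Jackson, The KP hierarchy, branched covers, and triangulations, *Adv. Math.* 219 (2008); arXiv:0803.3980.
11. I. Krichever and A. Zabrodin, Kadomtsev–Petviashvili turning points and CKP hierarchy, *Comm. Math. Phys.* 386 (2021).
12. B. Louf, A new family of bijections for planar maps, arXiv:1806.02362.
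13. K. Takasaki and T. Takebe, Integrable hierarchies and dispersionless limit, *Rev. Math. Phys.* 7 (1995).
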